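# Computational barriers in submatrix detection by a single resampling step

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assuming the planted clique hypothesis, Ma and Wu determined, up to subpolynomial factors, the signal level at which polynomial-time tests can detect a $k\times k$ submatrix of elevated mean in a $p\times p$ Gaussian matrix. This paper gives a short, self-contained proof of their theorem in its original finite-precision model. The reduction draws a matrix of pure noise, lets each block of the matrix guess one edge of the input graph, and redraws once the blocks that guess wrong. The null distribution is preserved exactly, and the alternative is analyzed by one density calculation. The same argument relaxes the original condition $\limsup\lambda\sqrt{\log p}\le 1/6$ on the signal level to $\limsup\lambda\sqrt{\log k}<1/5$.

## 1. Introduction

In many high-dimensional testing problems, the known optimal tests search over exponentially many candidate structures. Submatrix detection is a basic example. Butucea and Ingster [5] found its statistical threshold. Ma and Wu [8] then proved that, for small submatrices, efficient tests need a much stronger signal unless planted cliques can be detected efficiently.

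Such a lower bound requires turning a random graph into a Gaussian matrix, correctly under both hypotheses and without knowing where the clique is. Existing proofs do this by sampling from specially built densities or by running a rejection sampler. We show that it suffices to choose, block by block, between two independent copies of the noise.

### 1.1. Problem formulation

For $\theta\in\mathbb R^{p\times p}$, write $\mathbb P_\theta$ for the law of a matrix $X$ with independent entries $X_{ab}\sim N(\theta_{ab},1)$. Given $k\in[p]$ and $\lambda>0$, let $\mathcal M(p,k,\lambda)$ consist of all $\theta$ that are at least $\lambda$ on some rectangle $U\times V$ with $|U|,|V|\ge k$, and zero outside it.

So that running time is meaningful, a test sees only the entrywise rounding $[X]_t$, where
$$
[x]_t=2^{-t}\lfloor 2^tx\rfloor,\qquad t=4\lceil\log_2p\rceil .
$$
The error of a possibly randomized test $\phi$ is
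$$
\mathcal E(\phi)=\mathbb P_0\{\phi([X]_t)=1\}+\sup_{\theta\in\mathcal M(p,k,\lambda)}\mathbb P_\theta\{\phi([X]_t)=0\}.
$$
The parameters $k$ and $\lambda$ depend on $p$, and limits are taken with
$$
p\to\infty,\qquad k\to\infty,\qquad k/p\to0. \tag{1}
$$
This is the setting of [8, Theorem 2].

### 1.2. The resampling argument

Cut a standard Gaussian matrix into $m\times m$ blocks and assign a pair of vertices to each block. Every block makes a randomized guess about whether its pair is an edge, and is more inclined to say yes when its sum is large. Blocks that guess correctly are kept. The others are replaced by fresh noise, which is not inspected.

If the edge is a fair coin, then whether the guess is correct is independent of the block, so the result is exactly noise. If the edge lies in the clique, blocks with large sums are favored. With the right guessing probability, this raises the mean of every entry by an amount of order $1/(m\sqrt{\log k})$, up to a small error in total variation. A clique thus becomes a submatrix of elevated mean, and a suitable choice of $m$ gives the lower bound for all $k$.

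### 1.3. Related works

The reduction of Ma and Wu [8] replaces each entry of an off-diagonal quarter of the adjacency matrix by a draw from one of two truncated densities. It then folds the result into a smaller matrix by averaging. The analysis needs approximation bounds under both hypotheses, an occupancy estimate for the folded support, and two further lemmas that carry a finer discretization through the averaging. We keep their use of an off-diagonal quarter and need none of these other steps.

Hajek, Wu and Xu [7] expand single edges into blocks and match the null law exactly, by sampling from a modified pair of distributions whose mixture is the null. Wu and Xu [9] give a Gaussian version. The expansion and the exact matching of the null are therefore not new. Brennan, Bresler and Huleihel [2] obtain the Gaussian barrier from rejection kernels followed by iterated lifting.

The closest earlier argument is that of Brennan, Bresler and Huleihel [3], whose multivariate rejection kernel turns one bit into a whole block using null samples and likelihood ratios. They allow exact evaluation of real expressions, and they treat general distributions and matching row and column supports, which we do not attempt. If the steps needed for that generality are removed, there remains a rejection loop with an iteration cap and an error analysis under each hypothesis. Here the loop is replaced by one comparison. There are no conditional laws to normalize, no stopping probability to bound, and no approximation to analyze outside the clique.

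Keeping a sample or else taking one replacement is known as *two-thinning*. Dwivedi, Feldheim, Gurel-Gurevich and Ramdas [6, Proposition 3.1] showed that it realizes any density between $1/2$ and $3/2$, and part (ii) of Lemma 2 below is their calculation with a clipping error added. What we add is that letting the edge reverse the decision preserves the null law automatically, so that this single step is already a reduction from planted clique.

### 1.4. Organization of the paper

Section 2 gives the efficient tests. Section 3 states the main theorem, constructs the reduction and proves the theorem. Section 4 discusses the relaxed condition on $\lambda$. All lemmas are proved in Section 5.

### 1.5. Notation

We write $[n]=\{1,\dots,n\}$, $a\wedge b=\min(a,b)$ and $a\vee b=\max(a,b)$. Logarithms without a subscript are natural. The law of $Y$ is $\mathcal L(Y)$. The total variation distance $\mathsf{TV}$ does not increase under randomized maps and is subadditive over product measures. The standard normal upper tail $\overline\Phi$ satisfies $\overline\Phi(x)\le e^{-x^2/2}/(2x)$ for $x>0$, so
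$$
\overline\Phi\bigl(2\sqrt{\log s}\bigr)\le\frac1{4s^2\sqrt{\log s}},\qquad s>1. \tag{2}
$$

## 2. Test statistics

As in [8], the upper bound uses the sum and the maximum of the entries:
$$
T_{\rm lin}(x)=\frac1p\sum_{a,b}x_{ab},\qquad T_{\max}(x)=\max_{a,b}x_{ab}.
$$
Each is computed in linear time by one pass over the data.

**Lemma 1.** *Let $\tau=\lfloor p\wedge\frac{\lambda k^2}{2p}\rfloor$ and $\tau'=\lceil2\sqrt{\log p}\rceil$. Then*
$$
\mathcal E(\mathbf 1\{T_{\rm lin}>\tau\})\le2\overline\Phi(\tau-1),\qquad
\mathcal E(\mathbf 1\{T_{\max}>\tau'\})\le p^2\,\overline\Phi(\tau')+\overline\Phi(\lambda-\tau'-1).
$$

## 3. Complexity theoretic limits

**Definition 1.** In the planted clique problem $\mathsf{PC}(N,\kappa)$, one observes the adjacency matrix $A$ of a graph on $[N]$. Under $H_0^G$, the edge indicators are independent fair bits. Under $H_1^G$, all edges within a uniformly random set of $\kappa$ vertices are added to such a graph. The error of a test $\psi$ is
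$$
\mathcal E_{\mathsf{PC}}(\psi)=\mathbb P_{H_0^G}\{\psi(A)=1\}+\mathbb P_{H_1^G}\{\psi(A)=0\}.
$$

**Hypothesis 1.** *If $\limsup_{N\to\infty}\log\kappa_N/\log N<1/2$, then every sequence of randomized polynomial-time tests $\psi_N$ for $\mathsf{PC}(N,\kappa_N)$ satisfies $\liminf_{N\to\infty}\mathcal E_{\mathsf{PC}}(\psi_N)\ge2/3$.*

This is the hypothesis used in [8]. As there, the parameter sequences are arbitrary, and each test in a sequence may depend on the corresponding parameter values. Our reduction depends only on three integers $p,k,m$, each of $O(\log N)$ bits.

**Theorem 1.** *Assume Hypothesis 1 and the regime (1). If, for some constant $\delta>0$,*
$$
\frac{\lambda k^{2+\delta}}p\to0\qquad\text{and}\qquad\limsup_{p\to\infty}\lambda\sqrt{\log k}<\frac15, \tag{3}
$$
*then every sequence of randomized polynomial-time tests satisfies $\liminf_{p\to\infty}\mathcal E(\phi_p)\ge2/3$. On the other hand, if*
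$$
\frac{\lambda k^2}p\to\infty\qquad\text{or}\qquad\liminf_{p\to\infty}\frac{\lambda}{2\sqrt{\log p}}>1, \tag{4}
$$
*then some sequence of linear-time tests satisfies $\mathcal E(\phi_p)\to0$.*

Theorem 2 of [8] is the same statement with $\limsup\lambda\sqrt{\log p}\le1/6$ as the second condition in (3). Since $k\le p$, it follows from Theorem 1.

### 3.1. From planted clique to submatrix detection

We first describe what happens to one block. Let $P$ and $Q$ be probability measures with likelihood ratio $L=dQ/dP$. Draw $Y\sim P$, $Z\sim P$ and $W\sim\mathrm{Unif}[1/2,3/2]$ independently. For a bit $\xi$, define
$$
R(\xi)=\begin{cases}Y,&\text{if }\xi=\mathbf 1\{L(Y)>W\},\\ Z,&\text{otherwise.}\end{cases} \tag{5}
$$

**Lemma 2.**

(i) *If $\xi$ is a fair bit independent of $(Y,Z,W)$, then $R(\xi)\sim P$.*

(ii) $\mathsf{TV}(\mathcal L(R(1)),Q)\le Q\{L>3/2\}+P\{L<1/2\}$.

**Randomized reduction.** Given a block size $m\in[p]$, set
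$$
\mu=\frac1{5\sqrt{\log k}},\qquad n=\lfloor p/m\rfloor,\qquad N=2n. \tag{6}
$$
Let $P$ and $Q$ be the laws of $m\times m$ matrices with i.i.d. $N(0,1)$ and $N(\mu/m,1)$ entries, respectively. Then
$$
L(y)=\exp\Bigl(\frac\mu m\sum_{a,b}y_{ab}-\frac{\mu^2}2\Bigr). \tag{7}
$$
Map an $N\times N$ adjacency matrix $A$ to a $p\times p$ matrix $X$ as follows. Divide the upper-left $nm\times nm$ corner of $X$ into $m\times m$ blocks. For $i,j\in[n]$, fill block $(i,j)$ with $R(A_{i,n+j})$, using a fresh triple $(Y,Z,W)$ each time. Fill any remaining entries with independent $N(0,1)$ variables.

**Lemma 3.** *Suppose that $k\ge50$, $\kappa\in[N]$, and*
$$
m\lambda\le\mu,\qquad 3k/m\le\kappa\le3k. \tag{8}
$$
*For any test $\phi$, the test $\psi(A)=\phi([X]_t)$ for $\mathsf{PC}(N,\kappa)$ satisfies*
$$
\mathcal E_{\mathsf{PC}}(\psi)\le\mathcal E(\phi)+\frac9\kappa+\frac2{\sqrt{\log k}}.
$$

### 3.2. Polynomial-time implementation

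Every entry of $X$ is a copy of one of the standard normal variables drawn by the reduction. To produce $[X]_t$, we therefore only have to round these variables and decide the comparisons in (5).

**Lemma 4.** *There is an algorithm that takes $A,p,k,m$ as input, uses fair coin flips, always halts in time polynomial in $p$, and outputs a matrix whose law is within $o(1)$ of that of $[X]_t$ in total variation as $p\to\infty$. The bound is uniform in $A$, $m\in[p]$ and $2\le k\le p$.*

### 3.3. Proof of Theorem 1

Assume (3), and suppose that randomized polynomial-time tests satisfy $\mathcal E(\phi_p)\le c<2/3$ for infinitely many $p$. We consider only these $p$, taken sufficiently large.

The matrix with all entries equal to $\lambda$ belongs to $\mathcal M(p,k,\lambda)$. The corresponding law is at total variation distance $1-2\overline\Phi(p\lambda/2)\le p\lambda$ from $\mathbb P_0$. Hence $\mathcal E(\phi_p)\ge1-p\lambda$, which forces $p\lambda\ge1/3$. With the first condition in (3), this gives
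$$
k^{2+\delta}\le\frac p{3\lambda}\le p^2. \tag{9}
$$

Fix $\gamma$ with $1/(2+\delta)<\gamma<1/2$. With $\mu$ and $N$ as in (6), choose
$$
m=k\wedge\lfloor\mu/\lambda\rfloor,\qquad\kappa=3k\wedge\lceil N^\gamma\rceil .
$$
The second condition in (3) ensures that $m\ge1$. By (9),
$$
N\ge p/m\ge p/k\ge p^{\delta/(2+\delta)}.
$$
Thus $p$ is polynomially bounded in $N$, both $N$ and $\kappa$ tend to infinity, and $\limsup\log\kappa/\log N\le\gamma<1/2$.

The only part of (8) that needs checking is $m\kappa\ge3k$. It is clear if $m=k$ or $\kappa=3k$. Otherwise $m\ge\mu/(2\lambda)$ and $\kappa\ge(p/m)^\gamma$. Then (9) gives $k^{2+\delta}\le mp/\mu\le5mp\sqrt{\log p}$, so $k=o((mp)^\gamma)$. Therefore
$$
m\kappa\ge m^{1-\gamma}p^\gamma\ge(mp)^\gamma\ge3k.
$$

By Lemmas 3 and 4, applying $\phi_p$ to the output of the algorithm gives a test for $\mathsf{PC}(N,\kappa)$ with error at most $c+o(1)$. Its running time is polynomial in $p$, and hence in $N$. Pass to a subsequence along which $N$ is strictly increasing, and put $\kappa_N=1$ and $\psi_N\equiv0$ for all other graph sizes. The resulting sequence contradicts Hypothesis 1. This proves the lower bound.

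For the upper bound, the first condition in (4) gives $\tau\to\infty$, and the second gives $\lambda-\tau'\to\infty$. Also $p^2\overline\Phi(\tau')\to0$ by (2). In either case, one of the tests in Lemma 1 has vanishing error. $\square$

## 4. Discussion

Theorem 1 has $\log k$ in place of $\log p$ because the resampling step is inexact only on the $O(k^2)$ blocks that come from the clique. This matters for very small submatrices. The original theorem exhibits a gap between statistical and computational limits once $k\gg(\log p)^2$, whereas Theorem 1 does so once $k\gg\log p\,\log\log p$.

For example, take $k=\lceil(\log p)^{3/2}\rceil$ and $\lambda=3\sqrt{(\log p)/k}$. Scanning all $k\times k$ submatrices detects the signal with vanishing error [5]. Here $\lambda\sqrt{\log p}\to\infty$, so the original lower bound does not apply, but (3) holds. The range of signal levels between order $1/\sqrt{\log k}$ and order $\sqrt{\log p}$ is not resolved by this argument.

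## 5. Proofs

### 5.1. Proof of Lemma 1

Rounding lowers each statistic by an amount between $0$ and $p2^{-t}\le1$.

The variable $T_{\rm lin}(X)$ is normal with unit variance. Its mean is zero under the null and at least $\lambda k^2/p\ge2\tau$ under the alternative. The two error probabilities are therefore at most $\overline\Phi(\tau)$ and $\overline\Phi(\tau-1)$.

For $T_{\max}$, a union bound gives $p^2\overline\Phi(\tau')$ under the null. Under the alternative, fix an entry with mean at least $\lambda$. The test errs only if this entry of $X$ is at most $\tau'+1$, which has probability at most $\overline\Phi(\lambda-\tau'-1)$. $\square$

### 5.2. Proof of Lemma 2

(i) Given $(Y,Z,W)$, the bit $\xi$ selects each of $Y$ and $Z$ with probability $1/2$. Both have law $P$, and hence so does $R(\xi)$.

(ii) Let $\bar L=(L\vee\frac12)\wedge\frac32$. When $\xi=1$, the conditional probability of keeping $Y$, given $Y$, is $\bar L(Y)-\frac12$. Since $\mathbb E_PL=1$, the density of $R(1)$ with respect to $P$ is
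$$
\Bigl(\bar L-\frac12\Bigr)+\Bigl(\frac32-\mathbb E_P\bar L\Bigr)=\bar L+\mathbb E_P(L-\bar L).
$$
Consequently,
$$
\mathsf{TV}(\mathcal L(R(1)),Q)=\frac12\,\mathbb E_P\bigl|(L-\bar L)-\mathbb E_P(L-\bar L)\bigr|\le\mathbb E_P|L-\bar L|.
$$
The claim follows from $|L-\bar L|\le L\,\mathbf 1\{L>3/2\}+\mathbf 1\{L<1/2\}$. $\square$

### 5.3. Proof of Lemma 3

Under $H_0^G$, the bits $A_{i,n+j}$ are independent and fair. By Lemma 2(i), $X\sim\mathbb P_0$, so $\psi$ and $\phi$ have the same Type I error.

By (7), $\log L$ has law $N(\mu^2/2,\mu^2)$ under $Q$ and $N(-\mu^2/2,\mu^2)$ under $P$. Lemma 2(ii) and (2) give
$$
\mathsf{TV}(\mathcal L(R(1)),Q)\le2\overline\Phi\Bigl(\frac{\log(3/2)}\mu-\frac\mu2\Bigr)\le2\overline\Phi\bigl(2\sqrt{\log k}\bigr)\le\frac1{2k^2\sqrt{\log k}}. \tag{10}
$$
The middle inequality holds because $(5\log\frac32-2)\log k\ge0.027\log50>\frac1{10}$.

Under $H_1^G$, let $C$ be the planted vertex set, and put $S=C\cap[n]$ and $T=\{j\in[n]:n+j\in C\}$. The variable $|S|=\kappa-|T|$ is hypergeometric with mean $\kappa/2$ and variance at most $\kappa/4$. By Chebyshev's inequality, $|S|,|T|\ge\kappa/3$ except with probability at most $9/\kappa$.

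Condition on any $C$ with $|S|,|T|\ge\kappa/3$. Let $\theta$ equal $\mu/m$ on the blocks indexed by $S\times T$ and zero elsewhere. Its support is an $m|S|\times m|T|$ rectangle, so $\theta\in\mathcal M(p,k,\lambda)$ by (8).

Given $C$, the blocks and the remaining entries of $X$ are independent. By Lemma 2(i), everything outside the support of $\theta$ is exactly standard Gaussian. Inside it there are $|S||T|\le\kappa^2/4\le9k^2/4$ blocks, each distributed as $R(1)$. Summing (10) over them gives
$$
\mathsf{TV}(\mathcal L(X\mid C),\mathbb P_\theta)\le\frac2{\sqrt{\log k}}.
$$
Averaging over $C$, the Type II error of $\psi$ exceeds the worst-case Type II error of $\phi$ by at most $9/\kappa+2/\sqrt{\log k}$. $\square$

### 5.4. Proof of Lemma 4

Represent each standard normal variable in the reduction as $\sqrt{-2\log u}\,\cos(2\pi v)$, following [1], and each $W$ as $\frac12+w$. This uses $O(p^2)$ independent uniform variables on $(0,1)$, whose binary digits are the coin flips. The algorithm reads the first $p^3$ digits of each. If some uniform variable lies outside $[2^{-p},1-2^{-p})$, it outputs the zero matrix. This happens with probability $O(p^22^{-p})$.

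Otherwise, all the normal variables lie in $[-p,p]$, and $L(Y)\le e^{p^2}$ in every block. On this range, each normal variable and each difference $L(Y)-W$ is a $2^{O(p^2)}$-Lipschitz function of the uniform variables. For large $p$, the digits read therefore determine these quantities to within $2^{-p-1}$. On the ranges involved, $\exp$, $\log$, $\cos$ and the square root can be evaluated to $b$ binary places in time polynomial in $b$ and $p$; see, for example, [4]. The algorithm thus computes all these quantities to within $2^{-p}$ in polynomial time, and uses the computed values to carry out (5) and the rounding.

Its output equals $[X]_t$ unless some $W$ lies within $2^{-p}$ of its $L(Y)$, or some normal variable lies within $2^{-p}$ of one of the $O(p^5)$ points of $2^{-t}\mathbb Z\cap[-p,p]$. The normal variables and the variables $W$ have densities at most one, and each $W$ is independent of its $Y$. By a union bound, the total failure probability is $O(p^72^{-p})$. $\square$

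## References

[1] Box, G. E. P. and Muller, M. E. (1958). A note on the generation of random normal deviates. *Ann. Math. Statist.* **29** 610–611.

[2] Brennan, M., Bresler, G. and Huleihel, W. (2018). Reducibility and computational lower bounds for problems with planted sparse structure. In *Conference on Learning Theory*. arXiv:1806.07508.

[3] Brennan, M., Bresler, G. and Huleihel, W. (2019). Universality of computational lower bounds for submatrix detection. In *Conference on Learning Theory*. arXiv:1902.06916.

[4] Brent, R. P. (1976). Fast multiple-precision evaluation of elementary functions. *J. ACM* **23** 242–251.

[5] Butucea, C. and Ingster, Y. I. (2013). Detection of a sparse submatrix of a high-dimensional noisy matrix. *Bernoulli* **19** 2652–2688.

[6] Dwivedi, R., Feldheim, O. N., Gurel-Gurevich, O. and Ramdas, A. (2019). The power of online thinning in reducing discrepancy. *Probab. Theory Related Fields* **174** 103–131. arXiv:1608.02895.

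[7] Hajek, B., Wu, Y. and Xu, J. (2015). Computational lower bounds for community detection on random graphs. In *Conference on Learning Theory*. arXiv:1406.6625.

[8] Ma, Z. and Wu, Y. (2015). Computational barriers in minimax submatrix detection. *Ann. Statist.* **43** 1089–1116. arXiv:1309.5914.

[9] Wu, Y. and Xu, J. (2018). Statistical problems with planted structures: Information-theoretical and computational limits. arXiv:1806.00118.
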